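\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsfonts,bm,cite}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Online and Distributed Energy Cooperation\\ with Finite Batteries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Energy cooperation allows energy harvesting users to transfer energy to one another. Its optimal policies are known in the offline setting, where a central controller knows every arrival in advance. In this paper, we show that this knowledge is worth only a bounded number of bits, even when batteries are finite and users store energy in each other's batteries. We consider networks with any number of nodes, any battery sizes and any transfer efficiencies. For independent, not necessarily identically distributed arrivals, we convert every offline policy into a {\it booking policy}, which is online, is distributed, and gives each user an expected rate within $2.24$ bits of its offline rate in every slot. As the batteries become large relative to a single arrival, the gap decreases to $\frac12\log e\approx0.72$ bits, and we prove that this constant is optimal. If each arrival may depend on $\Delta$ arrivals, the worst-case gap grows as $\Theta(\log\Delta)$. If the nodes harvest independently given a public weather process, with arbitrary memory in time, a distributed policy is within $2.24$ bits per user of the best centralized online policy. The proofs rest on two facts: no unit of energy needs to be stored in more than one battery, and an overbooked battery can serve all of its bookings at a loss that does not accumulate over time.
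\end{abstract}

\section{Introduction}

A node that runs on harvested energy has to match its transmissions to a supply that it does not control. When the arrivals are known in advance, the best schedule is found by directional water-filling \cite{yang12,tut12,ozel11}. Gurakan, Ozel, Yang and Ulukus \cite{gurakan13} added {\it energy cooperation} to this picture, letting one user send energy to another at a loss. They studied the resulting offline problems for the two-hop relay, two-way and multiple access channels with unlimited batteries, and developed a water-filling algorithm in the two dimensions of time and users. Bi-directional transfers and finite batteries are treated in \cite{tut15}, and energy routing in larger networks in \cite{gurakan16}; see \cite{survey} for a survey. These schedules require a controller that knows the future arrivals of every node.

Much less is known without such a controller. In \cite{biason15}, the online problem for two cooperating nodes is solved numerically as a Markov decision process in which both nodes see both batteries. The state space of this approach grows exponentially with the number of nodes. The long-run capacity region of the multiple access channel with energy cooperation is studied in \cite{dong17}. Lyapunov methods \cite{huang13,laksh14} apply to networks, but their guarantees require large batteries. Guarantees that hold for every battery size are available in the absence of energy transfer. Shaviv and \"Ozg\"ur \cite{shaviv16} proved that a single link with i.i.d.\ arrivals can be operated within $0.72$ bits of its optimum. Related constant gaps are known for block i.i.d.\ arrivals \cite{shaviv17}, multiple access and broadcast channels \cite{inan16,baknina16}, and general utilities \cite{arafa17}. To our knowledge, no such guarantee has been obtained for energy cooperation with finite batteries.

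In this paper, we show that the offline theory of energy cooperation can be realized online, and without a controller, to within a universal constant. The constant does not depend on the number of nodes, the horizon, the battery sizes, the transfer efficiencies, the channel gains or the marginal laws of the arrivals. It holds for each user and each slot separately. A single construction therefore covers every point of an offline throughput region.

Finite batteries are the main difficulty. A node with a large harvest and a small battery has to store energy elsewhere, where it competes for space with harvests that it cannot see. Averaging the offline schedule over these unseen harvests gives a plan that respects each battery only on the average. Scaling this plan down until overflows are unlikely everywhere costs a factor that grows with the network and the horizon. Simply accepting overflows is not enough either: a user that is left without energy with constant probability loses a constant fraction of its rate, which is an unbounded number of bits at high SNR.

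We proceed in three steps. First, we show that every feasible schedule can be rearranged so that no energy moves from one battery to another. This is an $N$-node form of the procrastination principle of Tutuncuoglu and Yener \cite{tut15}. Next, each node books the conditional expectation of the offline use of its own harvest, and we bound the resulting loss of rate. Finally, each battery holds a fixed concave function of the energy booked in it, and releases energy at the slope of this function. It then never overflows, it serves a part of every request, and the effect of past congestion disappears together with the congestion.

Several ingredients have precedents elsewhere. Relaxing a constraint to hold in expectation and repairing it online is the approach of \cite{alaei14} and of online contention resolution \cite{fsz16}, where the loss is measured by a multiplicative factor. Multiplicative comparisons of dependent and independent sums are known as correlation gap and decoupling inequalities \cite{agrawal12,makarychev14}. Without battery limits, our problem is an online allocation problem with logarithmic utilities, which is studied for adversarial arrivals in \cite{banerjee22}. Our proofs also use the idea behind Landau's condition on tournament scores \cite{landau53} and the neighborhood argument of Chen \cite{chen75}. All statements that we need are proved below.

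\section{Energy Harvesting Network with Energy Transfer}
\label{model}

In this section, we describe the network and the classes of policies that we compare. There are $N$ nodes and $T$ slots of unit length. In slot $t$, node $i$ harvests a random amount $E_{it}\geq0$ with finite mean. Node $k$ has a battery of size $B_k\in[0,\infty]$. A unit of energy sent from node $i$ to node $j$ arrives as $\alpha_{ij}\in[0,1]$ units. The efficiencies are end-to-end, i.e., they refer to the best route, so that
\begin{align}
\alpha_{ii}=1,\qquad \alpha_{ij}\alpha_{jk}\leq\alpha_{ik},\quad\forall i,j,k \label{triangle}
\end{align}

For non-negative vectors, we write $\ba\succeq\bb$ if $\bb$ can be obtained from $\ba$ by transferring and discarding energy. That is, there are $g_{ij}\geq0$ with $\sum_jg_{ij}\leq a_i$ and $\sum_i\alpha_{ij}g_{ij}\geq b_j$. This relation is preserved by adding a non-negative vector to both sides. It is transitive by (\ref{triangle}), since two successive transfers can be split proportionally and replaced by direct ones. A schedule consists of transmit powers $\bP_t\geq\mathbf0$ and battery levels $\bb_t$. It is feasible if $\bb_0=\mathbf0$ and
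\begin{align}
\bb_{t-1}+\bE_t\succeq\bP_t+\bb_t,\qquad\mathbf0\leq\bb_t\leq\bB,\qquad t=1,\dots,T \label{feas}
\end{align}
The energy model of \cite{gurakan13} is the case $N=2$, $B_1=B_2=\infty$, $\alpha_{21}=0$, and that of \cite{tut15} is the general case with $N=2$. A battery with charging losses is modeled as a separate node.

As in these works, the rates in a slot are determined by the powers in that slot. For a vector of channel gains $\bh\geq\mathbf0$, let
\begin{align}
r(\bh,\bP)=\frac12\log\Big(1+\sum_jh_jP_j\Big)
\end{align}
where $\log$ is in base 2. If $\bh$ has one non-zero entry, this is the rate of a single link. In general, it is the sum rate of a set of users on a multiple access channel.

An {\it offline} policy is any measurable choice of a feasible schedule as a function of all arrivals. A policy is {\it online} if its decisions in slot $t$ depend only on the arrivals of slots $1,\dots,t$. An online policy is {\it distributed} if the transfers made by each node depend only on its own arrivals and on messages from the nodes that have deposited energy in its battery. The statistics of the arrivals are known when a policy is designed.

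Two parameters enter our bounds. The first measures dependence. Index the arrivals by $m=(i,t)$. They have {\it dependence degree} $\Delta$ if there are sets $\Gamma_m$ such that
\begin{align}
m\in\Gamma_m,\qquad|\Gamma_m|\leq\Delta,\qquad n\in\Gamma_m\iff m\in\Gamma_n
\end{align}
and $E_m$ is independent of the vector $(E_n)_{n\notin\Gamma_m}$. Independent arrivals, with arbitrary and different laws, have $\Delta=1$. The second parameter compares a single arrival with a battery. We call battery $k$ {\it limited} if $0<B_k<\infty$, and set
\begin{align}
\epsilon=\min\Big\{1,\ \max_{i,\,t,\ k\text{ limited}}\operatorname{ess\,sup}\frac{\alpha_{ik}E_{it}}{B_k}\Big\}
\end{align}
with $\epsilon=0$ if no battery is limited. Since $\epsilon\leq1$ always holds, this is not a restriction.

\section{Throughput of Online Distributed Policies}
\label{main}

In this section, we prove the main result. Define
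\begin{align}
\kappa=\min\Big\{1+\ln(1+2\Delta\epsilon),\ 5(\Delta\epsilon)^{1/3}\Big\},\qquad c=\frac12\log(e\Delta)+\frac\kappa2\log e \label{const}
\end{align}

\begin{theorem}
\label{thm1}
For every offline policy with powers $\bP^*_t$, there is a distributed online policy with powers $\bP_t$ such that, for all slots $t$ and all $\bh\geq\mathbf0$,
\begin{align}
\Ex\,r(\bh,\bP_t)&\geq\Ex\,r(\bh,\bP^*_t)-c \label{add}\\
\Ex\big[r(\bh,\bP^*_t)-r(\bh,\bP_t)\big]^+&\leq c+\frac12\log\frac32 \label{pos}\\
\Ex\,r(\bh,\bP_t)&\geq\frac{e^{-\kappa}}{1+\Delta}\,\Ex\,r(\bh,\bP^*_t) \label{mult}
\end{align}
In particular, for independent arrivals, $c\leq\frac12\log(3e^2)<2.24$ in every network, and $c\to\frac12\log e$ as $\epsilon\to0$. The only message that a node sends is the value of a harvest, attached to the deposits made from that harvest. If all batteries are unlimited, no messages are sent.
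\end{theorem}

The bound in (\ref{pos}) is needed for multi-hop throughputs, and (\ref{mult}) is the relevant bound at low SNR. We prove the theorem in the next four subsections.

\subsection{One Battery for Each Unit of Energy}

An offline schedule may pass the same energy through many batteries. An online imitation would then incur a loss at each of them. We first show that such movements can be postponed, one slot at a time.

\begin{lemma}
\label{oneslot}
Let $\ba,\bb\leq\bB$ and $\ba+\mathbf e\succeq\bP+\bb$. Then, there are non-negative $p_{ij},d_{ik},w_{kj},s_k$ with
\begin{align}
\sum_jp_{ij}+\sum_kd_{ik}\leq e_i,\qquad s_k+\sum_jw_{kj}=a_k,\qquad\sum_i\alpha_{ij}p_{ij}+\sum_k\alpha_{kj}w_{kj}\geq P_j \label{slot}
\end{align}
such that the levels $\tilde b_k=s_k+\sum_i\alpha_{ik}d_{ik}$ satisfy $\tilde\bb\leq\bB$ and $\tilde\bb\succeq\bb$. They can be chosen as Borel functions of $(\ba,\mathbf e,\bP,\bb)$.
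\end{lemma}

Here, $p$ is fresh energy that is used at once, $d$ is fresh energy that is deposited, $w$ is stored energy that is withdrawn and used at once, and $s$ is stored energy that stays where it is.

\begin{IEEEproof}
We temporarily allow transfers $z_{kl}\geq0$ from battery $k$ to battery $l\neq k$. That is, we add $\sum_lz_{kl}$ to the left side of the second constraint in (\ref{slot}), and $\sum_k\alpha_{kl}z_{kl}$ to $\tilde b_l$. This system has a solution with $\tilde\bb=\bb$. To obtain it, take the transfers that realize $\ba+\mathbf e\succeq\bP+\bb$, divide what leaves node $i$ proportionally between $a_i$ and $e_i$, store exactly $b_j$ of what reaches node $j$, and add any unused part of $a_k$ to $w_{kk}$.

The solutions, together with the transfers that realize $\tilde\bb\succeq\bb$, form a bounded polytope whose right-hand sides are linear in the data. Among the minimizers of $\sum z_{kl}$, take the lexicographically smallest one, which is a Borel function of the data. We claim that it has $z=0$.

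Suppose that $z_{kl}>0$. For a small $\zeta>0$, decrease $z_{kl}$ and increase $s_k$ by $\zeta$. This raises $\tilde b_k$ by $\zeta$ and lowers $\tilde b_l$ by $\alpha_{kl}\zeta$. The old levels can be obtained from the new ones by a transfer, so $\tilde\bb\succeq\bb$ still holds. If originally $\tilde b_k<B_k$, this contradicts minimality.

Otherwise, originally $\tilde b_k=B_k\geq a_k>s_k$. Hence, battery $k$ receives a positive inflow $d_{ik}$ or $z_{ik}$ from some node $i$ with $\alpha_{ik}>0$. In addition to the change above, remove $\zeta/\alpha_{ik}$ from this inflow. By (\ref{triangle}), the removed energy is enough to deliver $\alpha_{kl}\zeta$ directly to battery $l$. We do so, and assign any remainder to immediate use at node $i$. If the inflow came from battery $l$ itself, the delivery means increasing $s_l$. Now $\tilde\bb$ is unchanged, and $\sum z_{kl}$ has decreased by at least $\zeta$. This again contradicts minimality.
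\end{IEEEproof}

Next, we keep track of whose energy is stored where. Partition the arrivals into {\it groups} $m$, each located at a single node $i(m)$. Let $E_m(t)=E_{i(m)t}$ if this arrival belongs to group $m$, and $E_m(t)=0$ otherwise. In this section, each group is a single arrival; larger groups are used in Section~\ref{memory}. A {\it plan} for group $m$ consists of non-negative sequences $p_{mj}(t)$, $d_{mk}(t)$, $w_{mkj}(t)$ and loads $\ell_{mk}(t)$, with $\ell_{mk}(0)=0$, such that
\begin{align}
\sum_jp_{mj}(t)+\sum_kd_{mk}(t)&\leq E_m(t) \label{p1}\\
\sum_jw_{mkj}(t)&\leq\ell_{mk}(t-1) \label{p2}\\
\ell_{mk}(t)&=\ell_{mk}(t-1)-\sum_jw_{mkj}(t)+\alpha_{i(m)k}d_{mk}(t) \label{p3}
\end{align}
The power that this plan supplies to node $j$ in slot $t$ is
\begin{align}
S_{mj}(t)=\alpha_{i(m)j}p_{mj}(t)+\sum_k\alpha_{kj}w_{mkj}(t)
\end{align}

\begin{lemma}
\label{plans}
For every feasible schedule $(\bP^*_t,\bb^*_t)$, there are plans, marked with a star, such that
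\begin{align}
\sum_m\ell^*_{mk}(t)\leq B_k,\qquad\sum_mS^*_{mj}(t)\geq P^*_{jt},\qquad\forall j,k,t \label{star}
\end{align}
Their entries in slot $t$ are Borel functions of the arrivals and the schedule in slots $1,\dots,t$.
\end{lemma}

\begin{IEEEproof}
Let $\tilde\bb_0=\mathbf0$, and suppose that $\tilde\bb_{t-1}\leq\bB$ and $\tilde\bb_{t-1}\succeq\bb^*_{t-1}$. By (\ref{feas}) and transitivity, $\tilde\bb_{t-1}+\bE_t\succeq\bP^*_t+\bb^*_t$. Lemma~\ref{oneslot} with $\ba=\tilde\bb_{t-1}$ gives $p,d,w$ for slot $t$, and a vector $\tilde\bb_t$ with the same two properties. Assign $p_{ij}$ and $d_{ik}$ to the group that contains the arrival $(i,t)$. Divide the withdrawals proportionally, as $w^*_{mkj}(t)=w_{kj}\ell^*_{mk}(t-1)/a_k$ with $0/0=0$, and define $\ell^*_{mk}(t)$ by (\ref{p3}). By induction, $\sum_m\ell^*_{mk}(t)=\tilde b_{kt}$, and (\ref{star}) follows.
\end{IEEEproof}

\subsection{The Booking Policy}

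The starred plans depend on all arrivals. We define the {\it booked plan} of group $m$, written without a star, as the entrywise conditional expectation of its starred plan given the arrivals of group $m$. The constraints (\ref{p1})-(\ref{p3}) are linear, and their only random datum is $E_m(t)$. Hence, the booked plan is again a plan. By (\ref{star}), it satisfies
\begin{align}
\ell_{mk}(t)\leq B_k,\qquad\sum_m\Ex\,\ell_{mk}(t)\leq B_k \label{adm}
\end{align}
We call a family of plans {\it admissible} if each plan is a function of the arrivals of its own group and (\ref{adm}) holds.

When a group is a single arrival, its plan vanishes before that arrival and is completely known as soon as it occurs. Moreover, $\ell_{mk}(t)\leq\alpha_{i(m)k}E_m$, so that for every limited battery
\begin{align}
\ell_{mk}(t)\leq\epsilon B_k \label{small}
\end{align}

The total booked load $L_k(t)=\sum_m\ell_{mk}(t)$ may be far larger than $B_k$. To handle this, we fix a continuous non-increasing {\it service function} $\theta:[0,\infty)\to(0,1]$ with $\int_0^\infty\theta(x)\,dx\leq1$. For a limited battery, let
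\begin{align}
f_k(L)=B_k\int_0^{L/B_k}\theta(x)\,dx,\qquad\theta_k(t)=\theta\Big(\frac{L_k(t-1)}{B_k}\Big)
\end{align}
For all other batteries, let $f_k(L)=L$ and $\theta_k(t)=1$. We use these trivial choices for every battery if $\epsilon=0$, since then no finite battery carries any load.

In slot $t$, the {\it booking policy} operates as follows:
\begin{enumerate}
\item Node $i(m)$ sends $p_{mj}(t)$ to node $j$ for immediate use, and deposits $d_{mk}(t)$ at node $k$. Each deposit carries the value of the harvest, which identifies the plan.
\item Node $k$ serves every withdrawal booked with it at the fraction $\theta_k(t)$. That is, it sends $\theta_k(t)\sum_mw_{mkj}(t)$ to node $j$ for immediate use.
\item Node $k$ keeps $f_k(L_k(t))$ in its battery, and transmits with the energy that it has received for immediate use.
\end{enumerate}
There are no acknowledgements, and no node is told the battery level of another node.

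\begin{lemma}
\label{feasible}
For admissible plans, the booking policy is feasible, and its powers are
\begin{align}
P_{jt}=\sum_m\Big(\alpha_{i(m)j}p_{mj}(t)+\sum_k\theta_k(t)\alpha_{kj}w_{mkj}(t)\Big) \label{power}
\end{align}
\end{lemma}

\begin{IEEEproof}
Step 1 is feasible by (\ref{p1}), and $f_k(L_k(t))\leq B_k$ by construction. Fix $k$ and $t$. Let $L=L_k(t-1)$, let $W=\sum_{m,j}w_{mkj}(t)$, and let $A$ be the total deposit that reaches node $k$. Then, $W\leq L$ and $L_k(t)=L-W+A$. The function $f_k$ is concave and $f_k'(L)=\theta_k(t)$. Hence,
\begin{align}
f_k(L)-\theta_k(t)W\geq f_k(L-W)\geq0
\end{align}
so the battery can pay for step 2. Since $f_k'\leq1$, we also have $f_k(L-W)+A\geq f_k(L_k(t))$, so enough energy remains for step 3.
\end{IEEEproof}

\subsection{Loss Due to Local Knowledge}

We now compare the starred plans with the booked plans, ignoring the battery limits. The proof of the following lemma is given in Appendix~\ref{pfA}.

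\begin{lemma}
\label{local}
Let the groups have dependence degree $\Delta$. Let $D_m\geq0$ be integrable, and let $Y_m$ be the conditional expectation of $D_m$ given the arrivals of group $m$. Then, $D=\sum_mD_m$ and $Y=\sum_mY_m$ satisfy
\begin{align}
\Ex\ln\frac{1+D}{1+Y}&\leq1+\ln\Delta \label{l1}\\
\Ex\Big[\ln\frac{1+D}{1+Y}\Big]^+&\leq1+\ln\Big(\Delta+\frac12\Big) \label{l2}\\
\Ex\ln(1+D)&\leq(1+\Delta)\,\Ex\ln(1+Y) \label{l3}
\end{align}
\end{lemma}

\subsection{Loss Due to the Finite Batteries}

Fix a slot $t$ and a gain vector $\bh$. We split the planned received power according to where the energy was kept, using the index $k=0$ for fresh energy:
\begin{align}
Y_{m0}=\sum_jh_j\alpha_{i(m)j}p_{mj}(t),\qquad Y_{mk}=\sum_jh_j\alpha_{kj}w_{mkj}(t),\quad k\geq1
\end{align}
Let $\lambda_{mk}=\ell_{mk}(t-1)/B_k$ if battery $k$ is limited, and $\lambda_{mk}=0$ for all other $k$, including $k=0$. Write
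\begin{align}
U_k=\sum_mY_{mk},\qquad\Lambda_k=\sum_m\lambda_{mk},\qquad Y=\sum_kU_k=\sum_{m,j}h_jS_{mj}(t)
\end{align}
By (\ref{power}), the actual received power is at least $Z=\sum_k\theta(\Lambda_k)U_k$.

Each $\Lambda_k$ has mean at most one. However, $\Lambda_k$ is correlated with $U_k$, and a user could draw mainly from those batteries that happen to be congested. The next lemma shows that this effect is bounded, however many batteries there are. Its proof is given in Appendix~\ref{pfB}.

\begin{lemma}
\label{battery}
Let $\epsilon>0$. There is a service function, depending only on $\Delta\epsilon$, such that for all admissible plans satisfying (\ref{small}), all $t$ and all $\bh$,
\begin{align}
\Ex\ln\frac{1+Y}{1+Z}\leq\kappa,\qquad\Ex\ln(1+Z)\geq e^{-\kappa}\,\Ex\ln(1+Y) \label{b1}
\end{align}
For $\Delta=\epsilon=1$, this function is $\theta(x)=\frac13e^{-x/3}$.
\end{lemma}

We can now complete the proof of the main result.

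\begin{IEEEproof}[Proof of Theorem~\ref{thm1}]
Apply Lemma~\ref{plans} to the offline policy, form the booked plans, and run the booking policy with the service function of Lemma~\ref{battery}. This policy does not depend on $\bh$. It is online and distributed, and it is feasible by Lemma~\ref{feasible}. Let $D_m=\sum_jh_jS^*_{mj}(t)$. The conditional expectations of these variables sum to $Y$, and
\begin{align}
\sum_jh_jP^*_{jt}\leq D,\qquad Z\leq Y,\qquad Z\leq\sum_jh_jP_{jt}
\end{align}
where we take $Z=Y$ if $\epsilon=0$. Combining (\ref{l1}), (\ref{l2}) and (\ref{l3}) with (\ref{b1}) gives (\ref{add}), (\ref{pos}) and (\ref{mult}), respectively.

If all batteries are unlimited, node $i=i(m)$ can keep the energy $\ell_{mk}(t)/\alpha_{ik}$ itself instead of depositing it. When a withdrawal is due, it sends $w_{mkj}(t)/\alpha_{ik}$ directly to node $j$. By (\ref{triangle}), this delivers at least the planned amount, and no messages are needed.
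\end{IEEEproof}

We note that the offline problem need not be solved in order to design the policy, since Lemmas~\ref{feasible} and~\ref{battery} apply to all admissible plans. Suppose that the arrivals are independent and take at most $q$ values each. Then, the admissible plans form a polytope in $O(qN^3T^2)$ variables. For any weights $\omega_{jt}\geq0$, we may maximize over this polytope the concave function
\begin{align}
\sum_{j,t}\frac{\omega_{jt}}2\,\Ex\log\Big(1+h_{jt}\sum_mS_{mj}(t)\Big)
\end{align}
The booking policy of a maximizer is within $c\sum\omega_{jt}$ of the offline optimum of the weighted throughput. Evaluating the objective does not require a sum over joint realizations, because for independent $Y_m\geq0$,
\begin{align}
\Ex\ln\Big(1+\sum_mY_m\Big)=\int_0^\infty\frac{e^{-s}}s\Big(1-\prod_m\Ex e^{-sY_m}\Big)ds
\end{align}

\section{Two-Way, Multiple Access and Relay Channels}

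In this section, we apply Theorem~\ref{thm1} to the three channels of \cite{gurakan13}, now with arbitrary batteries and with transfers in any direction. Throughputs are averaged over the arrivals and divided by $T$.

\begin{corollary}
For every offline policy, there is a distributed online policy with the following properties.
\begin{enumerate}
\item On the two-way channel, or on any set of orthogonal links, each user loses at most $c$.
\item On the multiple access channel with any number of users, each of the bounds that define the throughput region decreases by at most $c$. In particular, the sum throughput decreases by at most $c$ in total.
\item On the two-hop relay channel with an unlimited data buffer, the end-to-end throughput decreases by at most $2c+\log\frac32$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The first two claims follow from (\ref{add}), with $\bh$ restricted to one user or to a subset of the users. For the third, let $r_{1t}$ and $r_{2t}$ be the rates supported by the powers of the source and the relay. Let the relay forward as much of its buffer as $r_{2t}$ allows. The number of bits delivered by slot $t$ obeys $F_t=\min\{F_{t-1}+r_{2t},\sum_{s\leq t}r_{1s}\}$, and no forwarding rule delivers more. Therefore,
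\begin{align}
F_T=\min_{0\leq\tau\leq T}\Big\{\sum_{t\leq\tau}r_{1t}+\sum_{t>\tau}r_{2t}\Big\}
\end{align}
Thus, $F^*_T-F_T\leq\sum_t\big([r^*_{1t}-r_{1t}]^++[r^*_{2t}-r_{2t}]^+\big)$, and we apply (\ref{pos}).
\end{IEEEproof}

\section{Energy Arrivals with Memory}
\label{memory}

In this section, we consider arrivals whose dependence has unbounded range. We first allow arbitrary memory and take the best centralized online policy as the benchmark. We then return to the offline benchmark for mixing arrivals.

\subsection{Arbitrary Memory and a Common Environment}

Let $\Omega=(\Omega_1,\dots,\Omega_T)$ be a sequence of random vectors with an arbitrary law, where all nodes observe $\Omega_t$ in slot $t$. It may describe the weather, the time of day and the fading states. We make two assumptions. Given $\Omega$, the $N$ arrival processes are independent of one another. Also, the conditional law of $(E_{i1},\dots,E_{it})$ given $\Omega$ depends only on $\Omega_1,\dots,\Omega_t$. Each process may have any memory in time. Online policies may now use the past and present of $\Omega$.

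\begin{theorem}
\label{thm2}
For every centralized online policy with powers $\bP^*_t$, there is a distributed online policy with powers $\bP_t$ such that, for all $t$ and all gains $\bh=\bh(\Omega)\geq\mathbf0$,
\begin{align}
\Ex\big[r(\bh,\bP_t)\mid\Omega\big]\geq\Ex\big[r(\bh,\bP^*_t)\mid\Omega\big]-\frac12\log(3e^2)
\end{align}
The only messages are the orders by which a node withdraws its own deposits. If all batteries are unlimited, no messages are sent and the gap is $\frac12\log e$.
\end{theorem}

\begin{IEEEproof}
Let group $i$ consist of all arrivals of node $i$, and work under the conditional law given $\Omega$. The groups are independent, so $\Delta=1$. By Lemma~\ref{plans}, the starred entries of slot $t$ are functions of the environment and the arrivals up to slot $t$.

The booked entries of node $i$ are obtained by integrating out the first $t$ arrivals of the other nodes. By the two assumptions, the law used in this integration depends only on $\Omega_1,\dots,\Omega_t$. Hence, node $i$ can compute its booked entries for slot $t$ in that slot, and send $w_{ikj}(t)$ to node $k$.

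The plans are admissible under the conditional law, so (\ref{small}) holds with $\epsilon=1$. The service function $\frac13e^{-x/3}$ does not depend on $\Omega$. The rest of the proof of Theorem~\ref{thm1} applies without change.
\end{IEEEproof}

In particular, the optimal solution of the $N$-node dynamic program exceeds what a distributed policy achieves by at most $2.24$ bits per user and slot, for every $N$.

\subsection{Mixing Arrivals}

Return to the setting of Theorem~\ref{thm1}. Instead of independence, suppose that the joint law of $E_m$ and $(E_n)_{n\notin\Gamma_m}$ has a density between $1/\beta$ and $\beta$ with respect to the product of their laws. Then, (\ref{add}) holds with
\begin{align}
c=\frac12\log\big(e^2\beta^2\Delta(1+2\Delta)\big)
\end{align}
Indeed, the proof of (\ref{add}) uses independence only twice: in the last step of (\ref{a1}), and in taking the expectation of (\ref{s2}). Each use now costs a factor $\beta$. The first turns $\Delta$ into $\beta\Delta$ in (\ref{l1}). The second, with $\epsilon=1$ and $H\equiv1$, gives $\langle\Lambda\rangle\leq\beta(1+2\Delta)$ in Appendix~\ref{pfB}, and we use this value of $s$ in the exponential service function.

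As an example, let the nodes be driven by independent stationary finite Markov chains, each with a transition matrix $Q$ and stationary law $\pi$ that satisfy $\frac12\leq Q^\tau(x,y)/\pi(y)\leq2$. Let $\Gamma_m$ contain the arrivals of the same node that are fewer than $\tau$ slots away. Given the states $x$ and $y$ at distance $\tau$ on the two sides, the present state $z$ has density
\begin{align}
\frac{Q^\tau(x,z)\,Q^\tau(z,y)}{\pi(z)\,Q^{2\tau}(x,y)}\in\Big[\frac18,8\Big]
\end{align}
with respect to $\pi$. The same bounds hold if a side is missing. Hence, $\beta=8$ and $\Delta=2\tau-1$, and the gap to the offline optimum is at most $\log\tau+O(1)$.

\section{Lower Bounds on the Gap}
\label{lower}

In this section, we show that the constant $\frac12\log e$ and the logarithmic dependence on $\Delta$ cannot be improved. The networks below consist of {\it suppliers}, which harvest energy and carry no data, and {\it users}, which harvest nothing and have orthogonal links of unit gain. Energy can be sent only from suppliers to users, so (\ref{triangle}) holds. We measure the expected throughput per user and slot.

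\begin{theorem}
\label{thm3}
Let $\gamma>0$.
\begin{enumerate}
\item There is a network with independent arrivals in which every online policy, centralized or not, loses at least $\frac12\log e-\gamma$ to the offline optimum. Its batteries can be taken finite, with $\epsilon$ as small as desired.
\item There is a network with independent arrivals and $T=1$ in which, for any battery sizes, every distributed policy loses at least $\frac12\log e-\gamma$ to the centralized optimum.
\item For every $\Delta$, there is a network with dependence degree $\Delta$ and $T=1$ in which every distributed policy loses at least $\frac12\log(\Delta/4)$ to the centralized optimum.
\end{enumerate}
\end{theorem}

\subsection{Specific Scenario: Independent Suppliers at Many Scales}

We prove the first two parts together. There are $Ln$ suppliers $(l,a)$, with level $l\in\{1,\dots,L\}$ and $a\in\{1,\dots,n\}$. There are $n^L$ users $v\in\{1,\dots,n\}^L$. User $v$ is linked, with efficiency one, to the suppliers $(l,v_l)$. A supplier of level $l$ is active with probability $1/l$, independently of the others. If active, it harvests $Tn^{L-1}M^l$ once, where $M>1$.

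In part 1, this arrival occurs in slot $l$, the suppliers have no batteries, and the batteries of the users are large enough to hold all energy in the network. In part 2, $T=1$ and all arrivals occur in the single slot.

Let $J_v$ be the highest level at which user $v$ has an active supplier. No supplier of $v$ above level $l$ is active with probability $\prod_{l'>l}(1-1/l')=l/L$. Hence, $J_v$ is uniform on $\{1,\dots,L\}$.

Consider the offline policy in which each active supplier of level $l$ divides its energy equally among its users with $J_v=l$. There are $n^{L-1}Q_l$ such users, where $Q_l$ is the product over $l'>l$ of the fraction of inactive suppliers at level $l'$. Each of them can transmit with power $M^l/Q_l$, in slots $L,\dots,T$ in part 1 and in the single slot in part 2. Averaged over the users, the expected logarithm of this power is
\begin{align}
\frac{L+1}2\ln M+\sum_{l=1}^L\frac1l\,\Ex\Big[Q_l\ln\frac1{Q_l}\Big]\ \longrightarrow\ \frac{L+1}2\ln M+\frac1L\sum_{l=1}^L\ln\frac Ll \label{off}
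\end{align}
as $n\to\infty$, since $Q_l\to l/L$ in probability.

Now consider any policy of the class in question. Let $TM^lx_{lv}$ be the energy that user $v$ receives from its supplier of level $l$. The average of $\Ex x_{lv}$ over the users is at most $1/l$. Moreover, $x_{lv}$ is independent of the activity at higher levels. In part 1, this is because the supplier has to act in slot $l$. In part 2, it is because the supplier receives no messages. Thus, $\Ex[x_{lv}\ind\{J_v=l\}]=(l/L)\,\Ex x_{lv}$, and the average of $\Ex x_{J_vv}$ over the users is at most one.

The time-averaged power $\bar P_v$ of user $v$ satisfies
\begin{align}
1+\bar P_v\leq M^{J_v}\Big(x_{J_vv}+\frac{1+\sum_lx_{lv}}M\Big)
\end{align}
By Jensen's inequality over the slots, the users and the arrivals, the average of $\ln(1+P_{vt})$ is at most
\begin{align}
\frac{L+1}2\ln M+\ln\Big(1+\frac{L+1}M\Big)
\end{align}
We compare this with (\ref{off}), choosing first $M$, then $n$, and in part 1 then $T$, sufficiently large. The gap is at least
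\begin{align}
\frac12\log\frac L{(L!)^{1/L}} \label{lbL}
\end{align}
up to an arbitrarily small error. This tends to $\frac12\log e$ as $L\to\infty$, which proves parts 1 and 2. The suppliers are a vanishing fraction of the nodes, so the same gap holds per node. \hfill$\blacksquare$

\subsection{Specific Scenario: Dependent Suppliers}

We now prove part 3. Let $R=\lceil\Delta/2\rceil$. The users are $v=1,\dots,R$ and the suppliers are $i=2,\dots,2R$, so there are at most $\Delta$ non-zero arrivals. Let $\tau$ and $\xi$ be independent and uniform on $\{1,\dots,R\}$ and $\{1,\dots,K\}$, respectively. Set
\begin{align}
\alpha_{iv}=M^{-(i-v)^2},\qquad E_{i1}=M^{\xi+2i\tau}
\end{align}
With $A_v=\xi+\tau^2+2v\tau$, we have $\alpha_{iv}E_{i1}=M^{A_v-(i-v-\tau)^2}$. A centralized policy can send the whole harvest of supplier $v+\tau$ to user $v$, who then has power $M^{A_v}$.

Under a distributed policy, supplier $i$ sends to user $v$ a fraction $x_{iv}(z)$ of its harvest, which depends only on $z=\xi+2i\tau\leq K+4R^2$. Then,
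\begin{align}
1+P_v\leq M^{A_v}\Big(x_{v+\tau,v}+\frac{2R-1}M\Big)
\end{align}
Each pair $(i,v)$ has $i=v+\tau$ for at most one $\tau$. Hence, the average of $x_{v+\tau,v}$ over $v$, $\tau$ and $\xi$ is at most
\begin{align}
\frac1{R^2K}\sum_i\sum_{z=1}^{K+4R^2}\sum_vx_{iv}(z)\leq\frac{(2R-1)(K+4R^2)}{R^2K}
\end{align}
By Jensen's inequality, as $K,M\to\infty$ the gap is at least $\frac12\log\frac{R^2}{2R-1}$ in the limit. This is strictly larger than $\frac12\log(\Delta/4)$. \hfill$\blacksquare$

\section{Numerical Results}

In this section, we evaluate the bounds and illustrate the booking policy. For independent arrivals, (\ref{const}) gives gaps of $2.24$, $1.08$, $0.76$ and $0.72$ bits for $\epsilon=1$, $10^{-3}$, $10^{-6}$ and $0$, respectively. The lower bound in (\ref{lbL}) is $0.25$, $0.57$ and $0.70$ bits for $L=2$, $10$ and $100$.

Next, consider a battery of size $6$ mJ with $\theta(x)=\frac13e^{-x/3}$, in which two nodes have each booked $6$ mJ. The battery holds $6(1-e^{-2/3})=2.92$ mJ and serves requests at the fraction $0.171$. When the first node withdraws its booking, $1.03$ mJ is released. The remaining $1.89$ mJ covers the $1.70$ mJ that the policy requires for a load of $6$ mJ. The second node is then served at the fraction $0.239$, exactly as if the first node had never made a deposit. This is why the loss does not grow with the storage time.

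\section{Concluding Remarks}

We showed that the performance of offline, centralized energy cooperation is attainable to within a constant by nodes that see only their own harvests and the deposits made with them. For independent arrivals, the gap is at most $2.24$ bits per user and slot, for all network sizes and batteries. In the limit of batteries that are large relative to one arrival, the worst-case gap is exactly $\frac12\log e$. The gap grows logarithmically with the degree of dependence. Against the best centralized online policy, the same constants hold under arbitrary memory in time.

Some questions remain open. For small batteries and independent arrivals, we have located the worst-case gap only between $0.72$ and $2.24$ bits. Lemma~\ref{plans} uses the fact that the efficiencies are constant in time and that the batteries do not leak. We do not know whether a constant gap holds without these assumptions. Finally, our results concern throughputs in the slotted model of \cite{gurakan13} with known statistics, and not the Shannon capacity when energy arrives with every channel symbol.

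\appendices

\section{Proof of Lemma~\ref{local}}
\label{pfA}

Color the groups greedily with $\Delta$ colors, so that $m$ and $n$ have different colors whenever $n\in\Gamma_m\setminus\{m\}$. For a color class $C$, let $Y_C=\sum_{m\in C}Y_m$. Let $Y_m^\circ=\sum_{n\notin\Gamma_m}Y_n$. Then, $Y_m^\circ$ is independent of $Y_m$, and $Y_m+Y_m^\circ\geq Y_C$ for $m\in C$. Primes denote an independent copy of all variables.

Let $X=1+Y$, and define the decreasing function $q(x)=\Ex[1/(x+X')]$ for $x\geq0$. Since $X\geq Y_m$, and $Y_m$ is a function of the arrivals of group $m$,
\begin{align}
\Ex[D_mq(X)]\leq\Ex[D_mq(Y_m)]=\Ex\frac{Y_m}{Y_m+X'}\leq\Ex\frac{Y_m}{1+Y_m+(Y_m^\circ)'}=\Ex\frac{Y_m}{1+Y_m+Y_m^\circ} \label{a1}
\end{align}
Also, $\Ex q(X)\leq q(0)=\Ex[1/X]$. Summing over $m$ gives
\begin{align}
\Ex[(1+D)q(X)]\leq\Ex\Big[\frac1{1+Y}+\sum_C\frac{Y_C}{1+Y_C}\Big]\leq\Delta \label{a2}
\end{align}
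because $1/(1+Y)$ and any one term of the sum add up to at most one.

Next, let $G=Xq(X)=\Ex[X/(X+X')\mid X]$. This is an increasing function of $X$, with $G\geq q(1)>0$ and $\Ex G=\frac12$. We claim that
\begin{align}
\Ex\ln G\geq-1 \label{a3}
\end{align}
Only the law of $X$ matters here, so we may take $X$ to be a non-decreasing function of a variable $V$ that is uniform on $(0,1)$. Let
\begin{align}
A=\ind\{V'<V\}-\frac X{X+X'}
\end{align}
Then, $\Ex[A\mid V]=V-G$. The variable $A$ changes sign when the two copies are exchanged, and it is non-negative when $V'<V$. Therefore,
\begin{align}
\Ex\frac VG-1=\Ex\frac AG=\Ex\Big[A\,\ind\{V'<V\}\Big(\frac1G-\frac1{G'}\Big)\Big]\leq0
\end{align}
By Jensen's inequality, $\Ex\ln G\geq\Ex\ln V=-1$, which proves (\ref{a3}).

Now, (\ref{a2}), (\ref{a3}) and Jensen's inequality give
\begin{align}
\Ex\ln\frac{1+D}X=\Ex\ln\big((1+D)q(X)\big)-\Ex\ln G\leq\ln\Delta+1
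\end{align}
which is (\ref{l1}). For (\ref{l2}), replace $1+D$ with $\max\{1+D,X\}$ in this calculation, and use $\Ex[\max\{1+D,X\}q(X)]\leq\Delta+\Ex G=\Delta+\frac12$.

Finally, let $u(x)=\ln(1+x)$. Since $u$ is increasing and concave,
\begin{align}
u(D)\leq u(Y')+\sum_m\big[u(Y'+D_m)-u(Y')\big]
\end{align}
By conditional Jensen's inequality, we may replace $D_m$ with $Y_m$ in the expectation of the $m$th term. The increments of $u$ are decreasing, so we may further replace $Y'$ with $(Y_m^\circ)'$, and then with $Y_m^\circ$ by independence. For $m\in C$,
\begin{align}
u(Y_m^\circ+Y_m)-u(Y_m^\circ)\leq u(Y_C)-u(Y_C-Y_m)\leq\frac{Y_m}{Y_C}\,u(Y_C)
\end{align}
with $0/0=0$. Hence, each color class contributes at most $\Ex u(Y_C)\leq\Ex u(Y)$, and (\ref{l3}) follows. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{battery}}
\label{pfB}

The variables $Y_{mk}$ and $\lambda_{mk}$ are functions of the arrivals of group $m$. By (\ref{adm}) and (\ref{small}),
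\begin{align}
0\leq\lambda_{mk}\leq\epsilon,\qquad\sum_m\Ex\lambda_{mk}\leq1
\end{align}
Let $\sigma=\Delta\epsilon$. Let $u(x)$ be either $x/(1+x)$ or $\ln(1+x)$, and let $\phi(x)=u(x)/x$ with $\phi(0)=1$. In both cases, $u$ is increasing and $\phi$ is decreasing. We may assume that $\Ex u(Y)>0$. Since $\phi(Y)\sum_kU_k=u(Y)$, the formula
\begin{align}
\langle F(\Lambda)\rangle=\frac{\Ex\big[\phi(Y)\sum_kU_kF(\Lambda_k)\big]}{\Ex u(Y)}
\end{align}
defines an expectation with respect to a probability measure. It describes the congestion seen by the energy that the user actually requests.

We first show that, for every non-decreasing $H:[0,\infty)\to[0,1]$,
\begin{align}
\langle\Lambda H(\Lambda)\rangle\leq\langle H(\Lambda+\sigma)\rangle+2\sigma \label{stein}
\end{align}
Fix $m$. Let $U_k^\circ$, $\Lambda_k^\circ$ and $Y^\circ$ be the parts of $U_k$, $\Lambda_k$ and $Y$ that come from groups outside $\Gamma_m$, and let $R_m=Y-Y^\circ$. Since $\Lambda_k\leq\Lambda_k^\circ+\sigma$ and $\phi(Y)\leq\phi(Y^\circ)$,
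\begin{align}
\phi(Y)\sum_kU_k\lambda_{mk}H(\Lambda_k)\leq\epsilon\,\phi(Y)R_m+\sum_k\lambda_{mk}\,\phi(Y^\circ)U_k^\circ H(\Lambda_k^\circ+\sigma) \label{s2}
\end{align}
In the last sum, $\lambda_{mk}$ is independent of the other factors. We may therefore replace it with its mean $\bar\lambda_{mk}\leq\epsilon$ when we take expectations. Writing $\phi(Y^\circ)=\phi(Y)+(\phi(Y^\circ)-\phi(Y))$, we obtain
\begin{align}
\sum_k\bar\lambda_{mk}\phi(Y^\circ)U_k^\circ H(\Lambda_k^\circ+\sigma)\leq\phi(Y)\sum_k\bar\lambda_{mk}U_kH(\Lambda_k+\sigma)+\epsilon\big(\phi(Y^\circ)-\phi(Y)\big)Y^\circ
\end{align}
Moreover,
\begin{align}
\big(\phi(Y^\circ)-\phi(Y)\big)Y^\circ=u(Y^\circ)-\phi(Y)Y^\circ\leq u(Y)-\phi(Y)Y^\circ=\phi(Y)R_m
\end{align}
Thus, the expectation of the left side of (\ref{s2}) is at most
\begin{align}
2\epsilon\,\Ex[\phi(Y)R_m]+\sum_k\bar\lambda_{mk}\,\Ex\big[\phi(Y)U_kH(\Lambda_k+\sigma)\big]
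\end{align}
Each group lies in at most $\Delta$ of the sets $\Gamma_m$, so $\sum_mR_m\leq\Delta Y$. Summing over $m$ and using $\sum_m\bar\lambda_{mk}\leq1$ proves (\ref{stein}).

Next, we choose $\theta$, independently of $u$, such that
\begin{align}
\Big\langle\ln\frac1{\theta(\Lambda)}\Big\rangle\leq\kappa \label{s3}
\end{align}
Taking $H\equiv1$ in (\ref{stein}) gives $\langle\Lambda\rangle\leq s$, where $s=1+2\sigma$. The service function $\theta(x)=e^{-x/s}/s$ then makes the left side of (\ref{s3}) at most $1+\ln(1+2\sigma)$. For $\sigma>1$, this is the smaller of the two terms in (\ref{const}).

For $\sigma\leq1$, we have a second choice. Let $\delta=\sigma^{1/3}$, and define
\begin{align}
H(x)=\min\Big\{\frac{[x-1]^+}\delta,1\Big\},\qquad\psi(x)=\frac{(x-1)H(x)}\delta,\qquad\theta(x)=\frac{e^{-\psi(x)}}{1+2\delta}
\end{align}
This is a service function, because $\psi$ is non-negative and non-decreasing and $\int_0^\infty e^{-\psi(x)}dx\leq1+\delta+\delta/e$. Since $H$ is $1/\delta$-Lipschitz, (\ref{stein}) gives $\langle(\Lambda-1)H(\Lambda)\rangle\leq\sigma/\delta+2\sigma$. Hence, the left side of (\ref{s3}) is at most
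\begin{align}
2\delta+\frac\sigma{\delta^2}+\frac{2\sigma}\delta=3\delta+2\delta^2\leq5\sigma^{1/3}
\end{align}
Using the better of the two choices proves (\ref{s3}).

It remains to deduce (\ref{b1}). By concavity of the logarithm, with weights $1/(1+Y)$ and $U_k/(1+Y)$,
\begin{align}
\ln\frac{1+Y}{1+Z}\leq\sum_k\frac{U_k}{1+Y}\ln\frac1{\theta(\Lambda_k)}
\end{align}
By (\ref{s3}) with $u(x)=x/(1+x)$, the right side has expectation at most $\kappa\,\Ex u(Y)\leq\kappa$. For $u(x)=\ln(1+x)$, we have $u(Z)\geq\phi(Y)Z$ because $Z\leq Y$. Therefore, by Jensen's inequality and (\ref{s3}),
\begin{align}
\Ex u(Z)\geq\langle\theta(\Lambda)\rangle\,\Ex u(Y)\geq e^{-\kappa}\,\Ex u(Y)
\end{align}
This completes the proof. \hfill$\blacksquare$

\end{document}
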